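\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\RR}{\mathbb R}
\newcommand{\Th}{\mathrm{Th}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\title[Thurston's metric in large genus]{Thurston's metric in large genus: the shape of the unit tangent spheres and the law of the Lipschitz constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the shape of the unit tangent sphere of Thurston's metric at a Weil--Petersson random surface whose genus $g$ tends to infinity. In a proportion $\frac12\sqrt{1+\sqrt2}$ of all directions, it is asymptotically the round Weil--Petersson sphere of radius $\sqrt{3\pi g/2}$. In the other directions, it consists of the faces of curves of bounded length. Its random sections converge to a Euclidean ball cut by explicit Poisson hyperplanes. We then prove a global counterpart: the best Lipschitz constant between the endpoints of a Weil--Petersson Brownian path of any fixed duration converges in law, and we compute the limit in closed form.
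\end{abstract}

\maketitle

\section{Introduction}

In \cite{Th}, Thurston proved that the best Lipschitz constant between two marked hyperbolic surfaces is the supremum of the ratios of lengths of closed geodesics. Its logarithm $d_\Th$ is an asymmetric Finsler metric on Teichm\"uller space. He also showed that the supremum is almost always attained by a simple closed curve, and that each such curve gives a flat piece of the unit tangent sphere. These spheres were studied by Dumas, Lenzhen, Rafi and Tao \cite{DLRT} for the once-punctured torus, and by Huang, Ohshika and Papadopoulos \cite{HOP} in general. Bar-Natan, Ohshika and Papadopoulos \cite{BOP} identified all their faces with chain-recurrent laminations, and the resulting combinatorial structure is analysed in \cite{OP}.

The list of faces does not tell us how far they are from the origin, which of them a typical direction meets, or what the Lipschitz constant of a typical deformation is. In this paper we answer these questions in the limit of large genus. The word ``typical'' refers to the Weil--Petersson metric.

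Let $X$ be a Weil--Petersson random closed surface of genus $g$, and let $u$ be a uniformly distributed Weil--Petersson unit vector at $X$. The ray through $u$ meets Thurston's unit sphere at a distance which we write as $r(u)\sqrt{3\pi g/2}$. Theorem \ref{radial} shows that
\[
\lim_{g\to\infty}\PP\big(r(u)\ge r\big)=\tfrac12\sqrt{\big(1+\sqrt{1-r^2}\big)\big(1+\sqrt{1+r^2}\big)}\qquad(0<r<1),
\]
and that the limit is $0$ for $r>1$. The limit law therefore has an atom at $1$, of mass $\frac12\sqrt{1+\sqrt2}=0.7768\ldots$ In the corresponding directions the sphere is asymptotically round, and the length of the most stretched curve tends to infinity. In the other directions this length stays bounded. Theorem \ref{sections} identifies the limit of the sections of the unit ball by random subspaces of any fixed dimension.

Our main global result, Theorem \ref{distance}, concerns the distance itself. Let $(X_t)$ be Weil--Petersson Brownian motion in Teichm\"uller space, started at a random surface. For each $t>0$, we prove that $d_\Th(X_0,X_t)$ converges in law as $g\to\infty$, and we express the limit by elementary functions. The limit is at least
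\[
r_t=2\arccosh\big(e^{t/2\pi}\big),
\]
and it equals $r_t$ with positive probability.

The lower bounds come from the Poisson law for short geodesics of Mirzakhani and Petri \cite{MP}. The difficulty lies in the upper bounds, which have to hold for all closed geodesics at once. The variance of the length of a geodesic which runs parallel to itself can be very large, so a direct first moment estimate is not available. We cut every geodesic at the moments when it comes back close to itself. Each resulting piece, which we call a lasso, determines a \emph{simple} closed curve, so the pieces can be counted by Mirzakhani's formula, uniformly in the genus. For the global result, the cutting has to be valid at all times simultaneously.

We know of no earlier limit law for Thurston's norm or distance in large genus. There is a discrete analogue of the alternative between short and long extremal curves: Mathieu and Wilson \cite{MW} found it for the cycle of least mean weight in a random complete graph; see also \cite{DSW}. Random sections of another unit ball, that of stable commutator length, were studied in \cite{CW}. Up to a rescaling of time, $e^{-r_t}$ is the H\"older exponent obtained by Airault and Ren \cite{AR} for Malliavin's Brownian motion on the homeomorphisms of the circle. Our variation formulas are versions for segments of those of Riera \cite{Ri} and Wolf \cite{Wo}. We do not determine how fast the length of the most stretched curve grows in the round directions.

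\section{Preliminaries}

\subsection{Thurston's metric}
Let $S$ be a closed oriented surface of genus $g\ge3$ and let $\Gamma=\pi_1(S)$. We write $\ell_c(X)$ for the length of the closed geodesic $c$ on a marked hyperbolic surface $X=\HH/\Gamma$. Closed geodesics are primitive and unoriented. By \cite{Th},
\[
d_\Th(X,Y)=\log\sup_c\frac{\ell_c(Y)}{\ell_c(X)},\qquad \|v\|_\Th=\sup_c\frac{d\ell_c(v)}{\ell_c(X)},
\]
where $c$ may range either over the simple closed geodesics or over all of them.

We call $X$ \emph{$\varepsilon$-thick} if its systole is at least $\varepsilon$. The letter $C$ denotes constants which may depend on $\varepsilon$ and on the other parameters already fixed, but never on $g$.

\subsection{The Weil--Petersson metric}
A tangent vector $v$ at $X$ is a harmonic Beltrami differential $\mu$, and its squared Weil--Petersson norm is $\int_X|\mu|^2\,dA$. It deforms the hyperbolic metric $\sigma$ by $\dot\sigma=2h$, where $h$ is a traceless Codazzi tensor with eigenvalues $\pm|\mu|$. For a unit vector $\xi$, put $H_v(\xi)=h(\xi,\xi)$. Then $d\ell_c(v)=\int_cH_v$.

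Let $(v_j)$ be a real orthonormal basis of the tangent space. The Bergman kernel for quadratic differentials on $X$ is the Poincar\'e series of the kernel $\frac{12}\pi(1-z\bar w)^{-4}$ of the disc \cite[Ch.~III]{Kra}. In our notation, this says that
\begin{equation}\label{kernel}
\beta_X(\xi,\xi'):=\sum_jH_{v_j}(\xi)H_{v_j}(\xi')=\sum_{\gamma\in\Gamma}\beta(\xi,\gamma\xi')
\end{equation}
for a kernel $\beta$ on $T^1\HH$ independent of $X$. If the base points of $\xi$ and $\xi'$ are at distance $d$, then
\[
|\beta(\xi,\xi')|\le\frac{3}{4\pi}\cosh^{-4}(d/2),
\]
and $\beta$ equals the right hand side when $\xi$ and $\xi'$ are tangent to one geodesic. The first derivatives of $\beta$ are also $O(e^{-2d})$. On an $\varepsilon$-thick surface, a ball of radius $r$ in $\HH$ contains at most $Ce^r$ points of an orbit, so $|\beta_X|\le C$.

\subsection{Random surfaces}
We give moduli space its Weil--Petersson probability measure. Let $\Pi=\{\ell_i\}$ be the Poisson process on $(0,\infty)$ with intensity
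\[
\rho(\ell)\,d\ell=\frac{\cosh\ell-1}{\ell}\,d\ell .
\]
We use the following three facts.
\begin{enumerate}
\item[(P1)] For each $L$, the lengths in $(0,L]$ of the closed geodesics converge in law to $\Pi\cap(0,L]$ as $g\to\infty$. Every moment of their number converges \cite[Theorem 4.1 and its proof]{MP}.
\item[(P2)] For each $L$ and $w$, with probability tending to $1$, the lifts to $\HH$ of the closed geodesics of length at most $L$ are pairwise at distance at least $w$ \cite{MT}.
\item[(P3)] For $f\ge0$, we have $\EE\sum_{c\text{ simple}}f(\ell_c)\le C\int_0^\infty f\rho\,d\ell$.
\end{enumerate}
The last one follows from the integration formula of \cite{M1} and the following bounds of \cite{M2}, collected in \cite[\S2]{MT}:
\begin{gather*}
V_{g,n}(\ell_1,\dots,\ell_n)\le V_{g,n}\prod_i\frac{\sinh(\ell_i/2)}{\ell_i/2},\\
V_{g-1,2}+\sum_iV_{i,1}V_{g-i,1}\le CV_g .
\end{gather*}
In particular, $X$ fails to be $\varepsilon$-thick with probability $O(\varepsilon^2)$.

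For each simple $c$, choose $\gamma_c\in\Gamma$ representing it, and put
\[
A(r)=\sum_{c\text{ simple}}\operatorname{area}\{z\in\HH/\langle\gamma_c\rangle:\ d(z,\gamma_cz)\le r\}.
\]
The term of $c$ vanishes if $\ell_c>r$, and is otherwise at most $2\ell_c\sinh(r/2)/\sinh(\ell_c/2)$. Hence (P3) gives
\begin{equation}\label{area}
\EE A(r)\le C(1+r)e^r .
\end{equation}
A shortest essential loop at a point is simple, so the set $\{\inj\le r/2\}\subset X$ has area at most $A(r)$.

\section{Lassos}

\subsection{Counting lassos}
\begin{definition}
For a geodesic segment $P\subset\HH$, put $\sep(P)=\min_{\gamma\ne1}d(P,\gamma P)$. We call $P$ a \emph{$Q$-lasso} if $d(P,\gamma P)\le Q$ for some $\gamma\in\Gamma$ representing a simple closed geodesic.
\end{definition}

By convexity of the distance, moving each endpoint by at most $1$ changes $\sep(P)$ by at most $2$.

\begin{lemma}\label{simple}
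If $\sep(P)=R>0$, then $P$ is an $R$-lasso.
\end{lemma}
\begin{proof}
Let $\alpha$ be a segment of length $R$ from $z'\in P$ to $\gamma z\in\gamma P$. By minimality, its interior misses all translates of $P$.

Suppose that the interiors of $\alpha$ and $\gamma'\alpha$ meet at a point $p$, with $\gamma'\ne1$. From $p$, follow each of the two segments to its nearer end. This gives shortest paths, of length at most $R/2$, to two translates $P_1,P_2$ of $P$. If $P_1=P_2$, the two paths coincide. Otherwise their union has length at least $R$ and is a geodesic. In both cases $\alpha$ and $\gamma'\alpha$ lie on one line. Their interiors are components of the complement, in this line, of the translates of $P$. So $\alpha=\gamma'\alpha$, and $\gamma'$ fixes the midpoint of $\alpha$, which is impossible.

Therefore $[z,z']\cup\alpha$ projects to a simple closed curve, which represents $\gamma$.
\end{proof}

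\begin{lemma}\label{count}
Fix $\varepsilon$ and $Q$. Let $n\ge1$ be an integer and let $0<\delta\le1$. For $\varepsilon$-thick $X$, one can choose measurably a finite set $\mathcal N_n(X)$ of $Q$-lassos with lengths in $(n-1,n]$ with the following properties. Every $Q$-lasso with length in $(n-1,n]$ has its endpoints within $\delta$ of those of a translate of a member of $\mathcal N_n(X)$, and
\[
\EE\big[\#\mathcal N_n(X);\ X\text{ is $\varepsilon$-thick}\big]\le C\delta^{-4}n^4e^n .
\]
\end{lemma}
\begin{proof}
Let $[x,y]$ be such a lasso. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we find points $x,z,z',y$, in this order on the segment, with $d(z',\gamma z)\le Q$. Let $i,j,k$ be the three successive distances, rounded up. Then $i+j+k\le n+3$ and $d(z,\gamma z)\le j+Q$.

After a translation we have $\gamma=\gamma_c^{\pm1}$. Choose a maximal $1$-separated set in each of the regions defining $A(j+Q)$. By thickness, these sets have at most $CA(j+Q+1)$ points in total. We may assume that $z$ is within $1$ of a fixed lift $z_0$ of one of these points. Then $d(x,z_0)\le i+1$ and $d(y,\gamma z_0)\le k+Q+1$.

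For given $\gamma$ and $z_0$, these pairs $(x,y)$ are covered by $C\delta^{-4}e^{i+k}$ products of two balls of radius $\delta/2$. Choose one lasso with length in $(n-1,n]$ from each product which contains one. Now apply \eqref{area} and sum over $i,j,k$.
\end{proof}

\subsection{The first variation}
\begin{lemma}\label{variance}
Let $R\ge1$. With absolute constants, the following hold.
\begin{enumerate}
\item[(a)] If $P$ has length $d$ and $\sep(P)\ge R$, then $\iint_{P\times P}\beta_X\le(\frac2\pi+Ce^{-R})\,d$.
\item[(b)] If the distinct lifts of $c$ and $c'$ are pairwise at distance at least $R$, then $\langle\nabla\ell_c,\nabla\ell_{c'}\rangle=\frac2\pi\ell_c\delta_{cc'}+O(e^{-R}\ell_c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\frac3{4\pi}\int_\RR\cosh^{-4}(s/2)\,ds=\frac2\pi$, which bounds the term $\gamma=1$ of \eqref{kernel} per unit length. Fix $z\in P$, and let $z_\gamma$ be the point of $\gamma P$ nearest to $z$. The integral of $e^{-2d(z,\cdot)}$ over $\gamma P$ is at most $Ce^{-2d(z,z_\gamma)}$. The points $z_\gamma$ with $\gamma\ne1$ are $1$-separated and lie at distance at least $R$ from $z$. So the sum of these terms is $O(e^{-R})$, which proves (a). The proof of (b) is the same, with the lifts of $c'$ in place of the translates of $P$.
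\end{proof}

\subsection{Cutting a geodesic}
Given $\varepsilon$ and $L$, there is $D$ such that on an $\varepsilon$-thick surface every point with $\inj\le L/2$ is at distance less than $D$ from a closed geodesic of length at most $L$. We call the open $D$-neighbourhoods of the lifts of these geodesics the \emph{$L$-tubes}.

\begin{lemma}\label{cut}
Suppose that the $L$-tubes are pairwise at distance at least $w>0$. Let $F\colon\HH\times\HH\to\RR$ satisfy $F(x,z)\le F(x,y)+F(y,z)$ for $y\in[x,z]$. Suppose that for some $a,M,E\ge0$ and $\delta>0$:
\begin{enumerate}
\item[(i)] every ray whose origin $x$ is outside the tubes contains a point $y$ with $d(x,y)\ge\delta$ and $F(x,y)\le a\,d(x,y)$;
\item[(ii)] $F(x,y)\le M\,d(x,y)+E$ whenever $x,y$ lie in the closure of one tube.
\end{enumerate}
Then every lift of a closed geodesic of length greater than $L$ contains points $x_n\to\infty$ such that
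\[
\limsup_n\frac{F(x_0,x_n)}{d(x_0,x_n)}\le\max(M,\ a+E/w).
\]
\end{lemma}
\begin{proof}
The lift meets each tube in a bounded interval. Start at any point $x_0$. If $x_n$ lies in a tube, let $x_{n+1}$ be the point where the lift leaves it. Otherwise let $x_{n+1}$ be given by (i). Between two steps of the first kind, the steps of the second kind cover a length of at least $w$. Adding the inequalities for the steps gives the result.
\end{proof}

\section{The unit tangent spheres}

\subsection{Statements of results}
Put $\kappa_g=\sqrt{3\pi g/2}$. Let $X$ be random and let $u$ be uniform on the Weil--Petersson unit sphere at $X$. Put $r(u)=1/\|\kappa_gu\|_\Th$. Let $\ell(u)$ be the least length of a closed geodesic attaining the supremum in $\|u\|_\Th$, with $\ell(u)=\infty$ if there is none.

\begin{theorem}\label{radial}
As $g\to\infty$, the pair $(r(u),\ell(u))$ converges in law in $(0,\infty)\times(0,\infty]$. The limit $(r_*,\ell_*)$ satisfies $r_*\le1$ and
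\[
\PP(r_*\ge r)=\tfrac12\sqrt{\big(1+\sqrt{1-r^2}\big)\big(1+\sqrt{1+r^2}\big)}\qquad(0<r\le1).
\]
Almost surely, $\ell_*=\infty$ if and only if $r_*=1$.
\end{theorem}

Attach independent standard Gaussian vectors $Z_i\in\RR^k$ to the points $\ell_i$ of $\Pi$, and define
\[
\mathcal K_k=\{\xi\in\RR^k:\ \langle Z_i,\xi\rangle\le\sqrt{2\ell_i}\ \text{ for all }i\}.
\]

\begin{theorem}\label{sections}
Fix $k$, and let $(u_1,\dots,u_k)$ be a uniform Weil--Petersson orthonormal $k$-frame at a random surface. As $g\to\infty$, the section
\[
\Big\{\xi\in\RR^k:\ \Big\|\kappa_g\sum_j\xi_ju_j\Big\|_\Th\le1\Big\}
\]
converges in law to $\mathcal K_k$ for the Hausdorff topology. Almost surely, $\mathcal K_k$ is a convex neighbourhood of $0$ in the closed Euclidean unit ball, and it is locally polyhedral in the open ball.
\end{theorem}

\subsection{The long geodesics}
Let $v$ be a standard Gaussian tangent vector at the random surface $X$. Given $X$, the field $H_v$ is centred Gaussian with covariance $\beta_X$. Put $M_L=\max_{\ell_c\le L}d\ell_c(v)/\ell_c$. An empty maximum is taken to be $0$.

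\begin{proposition}\label{upper1}
For every $a>2/\sqrt\pi$,
\[
\lim_{L\to\infty}\limsup_{g\to\infty}\PP\big(\|v\|_\Th>\max(a,M_L)\big)=0 .
\]
\end{proposition}
\begin{proof}
By (P3), it suffices to work on the event that $X$ is $\varepsilon$-thick, for a fixed $\varepsilon$. Put $F(x,y)=\int_{[x,y]}H_v$, and fix $2/\sqrt\pi<a_1<a_2<a$. We verify the hypotheses of Lemma \ref{cut} in three steps.

(1) We have $a_1^2>4/\pi$. By Lemma \ref{variance}(a), there are $R,\eta>0$ such that every segment $[x',y']$ with length at most $n$ and $\sep\ge R$ satisfies
\[
\PP\big(F(x',y')>a_1n\mid X\big)\le e^{-(1+\eta)n}.
\]

Suppose that its length lies in $(n-1,n]$, and let $z_0,\dots,z_n$ be equally spaced on it. Let $W(z)$ be the supremum of $|\mu|$ on the ball of radius $3$ about $z$. A segment $[x,y]$ with endpoints within $1$ of $x',y'$ is exponentially close to $[x',y']$ in $T^1\HH$, away from the ends. By Cauchy's estimate for the derivative of $H_v$,
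\begin{equation}\label{osc}
|F(x,y)-F(x',y')|\le C\sum_{i=0}^ne^{-\min(i,n-i)}W(z_i).
\end{equation}
By the mean value inequality, $W(z)\le C\int_{B(z,4)}|\mu|$. At each point, $|\mu|$ is the modulus of a Gaussian variable of bounded variance. So the right hand side of \eqref{osc} has bounded subgaussian norm. For large $n$, it exceeds $(a_2-a_1)n-a_2$ with probability at most $2e^{-n^2/C}$.

Apply both estimates to those members of $\mathcal N_n(X)$ which have $\sep\ge R$, taking $Q=R+2$ and $\delta=1$. By Lemmas \ref{simple} and \ref{count}, the following holds outside an event whose probability tends to $0$ as $n_0\to\infty$, uniformly in $g$:
\begin{equation}\label{good}
\sep([x,y])=R+2\ \text{ and }\ d(x,y)\ge n_0\quad\Longrightarrow\quad F(x,y)\le a_2\,d(x,y).
\end{equation}

(2) Let $L\ge2n_0+R+2$, and let $x$ be outside the $L$-tubes. As $y$ moves along a ray from $x$, the continuous function $\sep([x,y])$ starts above $L$. It tends to $0$, because $X$ is compact. Stop when it equals $R+2$. For some $\gamma\ne1$ we then have $L<d(x,\gamma x)\le2d(x,y)+R+2$, so $d(x,y)\ge n_0$. Thus \eqref{good} gives (i), with $a_2$ in place of $a$.

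(3) Let $x,y$ lie in the closure of the tube about the axis of an element $\gamma$ representing $c$. There are a point $z$ on the axis and an integer $j$ such that $d(x,z)$ and $d(y,\gamma^jz)$ are at most $D+L$. We have $F(z,\gamma^jz)=|j|\,d\ell_c(v)$. As in \eqref{osc}, this differs from $F(x,y)$ by at most $C\sup|\mu|$, where the supremum is over a bounded neighbourhood of $c$. This gives (ii) with $M=\max(a,M_L)$. By (P1), the resulting constant $E$ is tight as $g\to\infty$.

By (P2), the distance $w$ between the tubes tends to infinity in probability. Hence $a_2+E/w\le a$ with probability tending to $1$. Along a lift of $c$, the ratio $F(x_0,x_n)/d(x_0,x_n)$ tends to $d\ell_c(v)/\ell_c$. So Lemma \ref{cut} gives $\|v\|_\Th\le\max(a,M_L)$.
\end{proof}

\subsection{Proof of Theorem \ref{radial}}
Take $k=1$ and put $N=\sup_iZ_i/\sqrt{2\ell_i}$. The number of terms exceeding $1/r$ is a Poisson variable with mean
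\[
I(r)=\frac12\int_0^\infty\frac{\cosh\ell-1}{\ell}\erfc(\sqrt\ell/r)\,d\ell .
\]
This mean is infinite for $r>1$, so $N\ge1$ almost surely. For $sr^2<1$, the Laplace transform of $\erfc$ gives
\[
\int_0^\infty e^{s\ell}\erfc(\sqrt\ell/r)\,d\ell=\frac1s\Big(\frac1{\sqrt{1-sr^2}}-1\Big).
\]
Integrating in $s$, we get for $sr^2\le1$
\[
\int_0^\infty\frac{e^{s\ell}-1}{\ell}\erfc(\sqrt\ell/r)\,d\ell=-2\log\frac{1+\sqrt{1-sr^2}}2 .
\]
Taking $s=\pm1$ shows that $r_*=1/N$ has the stated law, since $\PP(r_*\ge r)=e^{-I(r)}$. Almost surely, the supremum $N$ is attained at a unique point $\ell_*$ of $\Pi$ if $N>1$, and it is not attained if $N=1$. In the second case we put $\ell_*=\infty$.

Write $u=v/|v|$. Since $|v|^2/6g\to1$ in probability, we may replace $1/r(u)$ by $\frac{\sqrt\pi}2\|v\|_\Th$. By (P1), (P2) and Lemma \ref{variance}(b), for each $L$ we have convergence in law
\begin{equation}\label{marked}
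\Big\{\Big(\ell_c,\ \frac{\sqrt\pi}2\frac{d\ell_c(v)}{\ell_c}\Big)\Big\}_{\ell_c\le L}\longrightarrow\Big\{\Big(\ell_i,\ \frac{Z_i}{\sqrt{2\ell_i}}\Big)\Big\}_{\ell_i\le L}.
\end{equation}
Let $\ell^L$ be the length of the geodesic attaining $M_L$. If $g\to\infty$ and then $L\to\infty$, the pair $(\frac{\sqrt\pi}2M_L,\ell^L)$ converges in law to $(N,\ell_*)$. We have $N\ge1$ and $M_L\le\|v\|_\Th$. So Proposition \ref{upper1} shows that $\|v\|_\Th-M_L\to0$ in probability, in the same iterated limit.

It remains to compare $\ell^L$ with $\ell(u)$. If they differ, then $\ell(u)>L$. By Proposition \ref{upper1}, we also have $M_L<a$ in that case, outside an event of small probability. For fixed $L_1$, the upper limit of $\PP(\ell^L\le L_1,\ M_L<a)$ is at most $\PP(\ell_*\le L_1,\ N\le\frac{\sqrt\pi}2a)$, which tends to $0$ as $a\downarrow2/\sqrt\pi$. Thus, with probability close to $1$, the two lengths are equal or both large. This proves the joint convergence. \qed

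\subsection{Proof of Theorem \ref{sections}}
Put $N(\xi)=\sup_i\langle Z_i,\xi\rangle/\sqrt{2\ell_i}$. By the case $k=1$, applied to a countable dense set of directions, this sublinear function is almost surely finite and satisfies $N(\xi)\ge|\xi|$. Its unit ball is $\mathcal K_k$. For $r<1$, the number of defining hyperplanes which meet the ball of radius $r$ has mean $\int\PP(|Z_1|\ge\sqrt{2\ell}/r)\rho(\ell)\,d\ell<\infty$. This proves the last sentence of the theorem.

Let $v_1,\dots,v_k$ be independent standard Gaussian vectors at $X$, and put $N_g(\xi)=\frac{\sqrt\pi}2\|\sum\xi_jv_j\|_\Th$. The convergence \eqref{marked} holds jointly for $v_1,\dots,v_k$. Applying Proposition \ref{upper1} to finitely many unit vectors $\xi$, we see that the finite-dimensional distributions of $N_g$ converge to those of $N$. The Lipschitz constant of a sublinear function is controlled by its values at the coordinate vectors and their negatives. So $N_g\to N$ in law for uniform convergence on the unit sphere.

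Finally, orthonormalising $(v_j)$ gives a uniform frame, and the Gram matrix of $(v_j)$ divided by $6g$ tends to the identity. Since $N\ge1$ on the unit sphere, the sections converge. \qed

\section{The distance along Brownian paths}

\subsection{Statement of the result}
Let $(X_u)_{u\ge0}$ be Brownian motion in Teichm\"uller space, with generator half the Weil--Petersson Laplacian. We assume that the image of $X_0$ in moduli space has the Weil--Petersson law. We shall see that the process is defined for all time, so its image in moduli space is stationary and reversible. Fix $t>0$, and put $\tau=t/\pi$ and $r_t=2\arccosh e^{\tau/2}$.

\begin{theorem}\label{distance}
As $g\to\infty$, the probability $\PP(d_\Th(X_0,X_t)\le r)$ tends to $0$ for $r<r_t$. For $r>r_t$, it tends to
\[
\Phi_t(r)=\left[\frac{\Big(\sinh\frac r2+\sqrt{\cosh^2\frac r2-e^{\tau}}\Big)\Big(\sinh\frac r2+\sqrt{\cosh^2\frac r2-e^{-\tau}}\Big)}{2\cosh r-2\cosh\tau}\right]^{1/2}.
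\]
In particular, the limit law has an atom at $r_t$, of mass
\[
\left(\frac{e^\tau+\sqrt{e^{2\tau}+e^\tau}}{3e^\tau+1}\right)^{1/2}.
\]
\end{theorem}

\subsection{Transport and the second variation}
The rule $\dot\sigma=2h$ defines a connection on the universal curve. Parallel transport along $(X_u)$, in the sense of Stratonovich \cite{Ku}, gives a continuous family of hyperbolic metrics $\sigma_u$ on $S$. Since $h$ is traceless, they have a common area form. For points of the universal cover of $S$, we write $d_u$, $[x,y]_u$, $\inj_u$ and $\sep_u$ for the objects defined by $\sigma_u$.

For a function $f$ of a surface with marked points or vectors, let $\nabla f$ denote its gradient for this connection. Let $\Delta f$ denote the sum of its second derivatives along the horizontal lifts of the geodesics with initial vectors $v_j$. By It\^o's formula, along the transported path $f$ has drift $\frac12\Delta f$ and quadratic variation $|\nabla f|^2\,du$. For $d=d(x,y)$, the number $|\nabla d|^2$ is the integral bounded in Lemma \ref{variance}(a).

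Put $B=\sum_j|\mu_j|^2=2\beta_X(\xi,\xi)$ and $\mathfrak m=2\Hess^\circ(\Delta_X-2)^{-1}B$. Here $\Delta_X\le0$ is the Laplacian of the surface and $\Hess^\circ$ is the traceless Hessian.

\begin{lemma}\label{second}
Let $P=[x,y]$ have length $d>0$ and unit tangent $T$. Let $G$ be the Green function of $1-\partial^2$ on $P$, with Neumann boundary conditions. Then
\begin{equation}\label{laplace}
\Delta d=\int_P\big(B+\mathfrak m(T,T)\big)+\iint_{P\times P}G\,\beta_X .
\end{equation}
The same formula, with periodic boundary conditions, gives $\Delta\ell_c$. If $X$ is $\varepsilon$-thick, then:
\begin{enumerate}
\item[(a)] $|\nabla f|$ and $|\Delta f|$ are at most $C$ when $f$ is $\log\ell_c$, or the logarithm of the length of a vector tangent to $S$;
\item[(b)] if $\sep(P)\ge R\ge1$, then $|\Delta d-\frac2\pi d|\le Ce^{-R/4}d+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the horizontal lift of a geodesic as $\sigma\exp(2sh+s^2m+O(s^3))$, with $m$ symmetric and traceless. The Weil--Petersson metric is a multiple of the quotient of the $L^2$ metric \cite{Tr}. Hence the acceleration $2m$ is orthogonal to the traceless divergence-free tensors.

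Half the velocity of the lift is $h+s(m+2|\mu|^2\sigma)+O(s^2)$, and it is divergence-free for all $s$. The variation of the Christoffel symbols is the totally symmetric traceless tensor $\nabla h$. Differentiating the divergence at $s=0$, we get
\[
-2\,d|\mu|^2-d|\mu|^2+\dv m+2\,d|\mu|^2=0 .
\]
The first two terms come from the inverse metric and from the Christoffel symbols. Since $\dv(2\Hess^\circ\phi)=d(\Delta_X\phi-2\phi)$, it follows that $m=2\Hess^\circ(\Delta_X-2)^{-1}|\mu|^2$.

Let $\nu$ be a unit normal to $P$, and put $H=h(T,T)$ and $J=h(T,\nu)$. Displace $P$ by $s\psi\nu$, where $\psi$ vanishes at the endpoints. The Codazzi equation gives $(\nabla_\nu h)(T,T)=J'$. Expanding the length and integrating by parts, we find that the second derivative of $d$ is
\begin{multline*}
\int_P\big(2|\mu|^2+m(T,T)-H^2\big)+\min_\psi\int_P\big(\psi'^2+\psi^2+2\psi'J\big)\\
=\int_P\big(|\mu|^2+m(T,T)\big)+\min_\psi\int_P\big((\psi'+J)^2+\psi^2\big).
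\end{multline*}
At the minimum, $\zeta=\psi'+J$ satisfies $\zeta'=\psi$. Hence $\zeta=GJ$, and the last minimum equals $\int\zeta J$. Since $J=\pm H_{iv}$, summing over the basis gives \eqref{laplace}. The periodic case is the same, and agrees with the trace of Wolf's formula \cite{Wo}.

On a thick surface, \eqref{kernel} shows that $B-\frac3{2\pi}$ and its gradient are $O(e^{-2\inj})$. The Green kernel of $2-\Delta_{\HH}$ has mass $O(e^{-r})$ outside the ball of radius $r$. With the interior Schauder estimates, this gives $|\mathfrak m|\le Ce^{-\inj/2}$. We also have $G\ge0$ and $\int G(s,s')\,ds'=1$. Assertion (a) follows; for a unit vector $\xi$, the second derivative in question is $2|\mu|^2+m(\xi,\xi)-2H_v(\xi)^2$.

In (b), we have $\beta_X=\beta+O(e^{-R})$ on $P\times P$. The difference $G(s,s')-\frac12e^{-|s-s'|}$ is nonnegative and has total mass at most $1$. The assertion now follows from
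\[
\frac3{2\pi}+\frac3{4\pi}\int_\RR\frac{e^{-|s|}}2\cosh^{-4}(s/2)\,ds=\frac3{2\pi}+\frac1{2\pi}=\frac2\pi.\qedhere
\]
\end{proof}

\subsection{Distortion of the transport}
For small $\varepsilon$, let $\chi_\varepsilon$ be the piecewise linear function of the systole which is $0$ below $\varepsilon/2$ and $1$ above $\varepsilon$. By the collar lemma and Lemma \ref{variance}(b), we have $|\nabla\ell_c|^2=O(\ell_c)$ for $\ell_c\le1$. So (P3) gives
\[
\EE\big[(1-\chi_\varepsilon)^2+|\nabla\chi_\varepsilon|^2\big]=O(\varepsilon).
\]
Thus the constant $1$ is a limit in $H^1$ of compactly supported functions on moduli space. It follows that Brownian motion does not explode \cite[\S1.6]{FOT}.

We use the forward--backward decomposition of Lyons and Zheng \cite{LZ}. The process $(X_u,x)$ on the universal curve is stationary and reversible for the product of the Weil--Petersson measure and the area. Write It\^o's formula for a function $f$ in both directions of time, and subtract. The drifts cancel, and Doob's inequality gives
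\begin{equation}\label{LZ}
\EE\int_S\sup_{u\le t}f(X_u,x)^2\,dA(x)\le C\,\EE\int_S\big(f^2+|\nabla f|^2\big)\,dA,
\end{equation}
where $C$ depends only on $t$. By approximation, this holds for Lipschitz functions which are constant outside a compact set. Let $\Omega_\varepsilon$ be the event that $X_u$ is $\varepsilon$-thick for all $u\in[0,t]$. Taking $f=1-\chi_{2\varepsilon}$, we obtain
\begin{equation}\label{thick}
\PP(\Omega_\varepsilon)\ge1-O(\varepsilon),\qquad\text{uniformly in }g.
\end{equation}

\begin{lemma}\label{distortion}
There is $C_0=C_0(\varepsilon,t)\ge2$ such that, for each $n_0\ge16$, the following holds on $\Omega_\varepsilon$ outside an event of probability at most $Ce^{-n_0}$. Let $n\ge n_0$ be an integer and let $u,u'\in[0,t]$. If $\inj_u(x)\le n-1$ and $d_u(x,x')\le1$, then:
\begin{enumerate}
\item[(a)] $d_{u'}(x,x')\le C_0$, provided that $|u-u'|\le1/n$;
\item[(b)] $d_{u'}(x,x')\le e^{C_0\sqrt n}\,d_u(x,x')^{1/2}$.
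\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_n$ be the set of $x\in S$ for which there is $u\in[0,t]$ such that $X_u$ is $\varepsilon$-thick and $\inj_u(x)\le n$. Apply \eqref{LZ} to $f=\chi_\varepsilon\cdot\zeta(\inj/n)$, where $\zeta$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On the support of $f$ we have $|\nabla\inj|\le C\inj$, so $|\nabla f|\le C$. By \eqref{area},
\[
\EE\operatorname{area}(V_n)\le Cne^{4n}.
\]

Let $D_x(u,u')$ be the bi-Lipschitz constant between $\sigma_u$ and $\sigma_{u'}$ on $T_xS$. Since the area forms agree, it is at most $\sqrt2$ times the larger of the $\sigma_{u'}$-lengths of the two vectors of a $\sigma_u$-orthonormal basis. By Lemma \ref{second}(a), the logarithms of these lengths have bounded It\^o coefficients while the surface stays thick. Hence, for $p\ge1$ and any thick starting point, the path stopped on leaving the thick part satisfies
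\begin{equation}\label{moment}
\EE\sup_{u\le\delta}D_x(0,u)^p\le e^{C(p+p^2\delta)} .
\end{equation}

Let $D^\delta_x$ be the supremum of $D_x(u,u')$ over $u,u'\in[0,t]$ with $|u-u'|\le\delta$. For $x\in V_n$, let $u_-\le u_+$ be the first and the last times witnessing this membership. Then $D^\delta_x$ is at most the product of the corresponding suprema over $[u_-,t]$ and over $[0,u_+]$. Apply the strong Markov property at $u_-$, and to the reversed process at $u_+$. Cover both intervals by $O(1+1/\delta)$ overlapping intervals of length $2\delta$, and use \eqref{moment}. This gives
\[
\EE\Big[\int_{V_n}(D_x^\delta)^p\,dA;\ \Omega_\varepsilon\Big]\le(1+1/\delta)\,e^{C(n+p+p^2\delta)}.
\]

Take $(\delta,p)=(1/n,n)$ and $(\delta,p)=(t,\sqrt n)$. By Markov's inequality, on $\Omega_\varepsilon$ and outside an event of probability $Ce^{-n_0}$, we have for all $n\ge n_0$
\[
\|D^{1/n}\|_{L^n(V_n)}\le C,\qquad\|D^t\|_{L^{\sqrt n}(V_n)}\le e^{C\sqrt n}.
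\]
If $\inj_u(x)\le n-1$, the unit $\sigma_u$-ball about $x$ projects into $V_n$ with bounded multiplicity. So bounds of the same form hold for the $L^4$ norms on this ball. The $\sigma_u$-gradient of $d_{u'}(x,\cdot)$ at a point $z$ has norm at most $D_z(u,u')$. Morrey's inequality now gives (a) and (b).
\end{proof}

\subsection{The long geodesics}
\begin{lemma}\label{deviation}
Fix $\varepsilon$ and $K>e^{r_t}$. There are $R,\eta,C>0$ with the following property. Let $s\in[0,t]$, and let $x\ne y$ be chosen as a function of $X_s$. Let $\mathcal G$ be the event that $\Omega_\varepsilon$ holds and $\sep_u([x,y]_u)\ge R$ for all $u\in[0,t]$. Then, writing $d_u=d_u(x,y)$,
\[
\PP\big(\mathcal G\text{ and }d_t>Kd_0-2K-2\ \big|\ X_s\big)\le Ce^{-(1+\eta)d_s}.
\]
\end{lemma}
\begin{proof}
Consider the equation
\begin{equation}\label{riccati}
\lambda'=-(\lambda+\lambda^2)/\pi .
\end{equation}
Let $\lambda$ be the positive solution given by $\lambda/(1+\lambda)=qe^{-u/\pi}$, where $q=(1+e^{-r_t})/2$. Put $\theta=\lambda(t)$. Since $e^\tau=\cosh^2(r_t/2)$, we have
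\[
\frac{1+\lambda(0)}{\theta}=\frac{e^\tau-q}{q(1-q)}=e^{r_t}.
\]
Let $\tilde\lambda$ be the solution with $1+\tilde\lambda(0)=K\theta$. Then $\tilde\lambda\ge\lambda+3\eta$ on $[0,t]$ for some $\eta>0$. Note that $-1-\tilde\lambda$ solves \eqref{riccati} in reversed time.

Subtract a small constant $\delta>0$ from the right hand side of \eqref{riccati}, and let $\lambda_\delta$ be the solution with $\lambda_\delta(t)=\theta$. We may assume that $|\lambda_\delta-\lambda|\le\eta$. The drift of $e^{\lambda_\delta d_u}$, divided by this quantity, is
\[
\lambda_\delta'd_u+\tfrac12\lambda_\delta\Delta d+\tfrac12\lambda_\delta^2|\nabla d|^2 .
\]
Take $R$ large. By Lemmas \ref{variance}(a) and \ref{second}(b), this expression is at most $C$ as long as the conditions defining $\mathcal G$ hold. Let $\mathcal G^+$ and $\mathcal G^-$ be the events that they hold on $[s,t]$ and on $[0,s]$. Optional stopping gives
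\[
\EE\big[e^{\theta d_t};\mathcal G^+\mid X_s\big]\le Ce^{(\lambda(s)+\eta)d_s}.
\]
The same argument, for the reversed path and the function $-1-\tilde\lambda$, gives
\[
\EE\big[e^{-K\theta d_0};\mathcal G^-\mid X_s\big]\le Ce^{(-1-\tilde\lambda(s)+\eta)d_s}.
\]
Given the point $X_s$ of moduli space, the past and the future are independent. Multiply the two bounds and apply Markov's inequality.
\end{proof}

From now on, put $M_L=\max\ell_c(X_t)/\ell_c(X_0)$, where the maximum is over the closed geodesics with $\ell_c(X_0)\le L$.

\begin{proposition}\label{upper2}
For every $K_1>e^{r_t}$,
\[
\lim_{L\to\infty}\limsup_{g\to\infty}\PP\big(e^{d_\Th(X_0,X_t)}>\max(K_1,M_L)\big)=0 .
\]
\end{proposition}
\begin{proof}
By \eqref{thick}, we may work on $\Omega_\varepsilon$, and assume the conclusion of Lemma \ref{distortion} for a large fixed $n_0$. Fix $K\in(e^{r_t},K_1)$, and take $R,\eta$ from Lemma \ref{deviation}. The constants $Q$ and $C_1$ used below depend only on $C_0$ and $R$; they are determined in step (2). We shall apply Lemma \ref{cut} on $X_0$ with $F=d_t$. There are four steps.

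(1) Let $m\ge m_0$ be an integer, and let $s\in[0,t]$ be a rational number with denominator at most $C_1m$. There are $O(m^2)$ such numbers. Form the set $\mathcal N_m(X_s)$ of Lemma \ref{count} with $\delta=e^{-\eta m/8}$. By stationarity, the probability that the event of Lemma \ref{deviation} occurs for some member of one of these sets is at most
\[
C\sum_{m\ge m_0}m^2\cdot e^{\eta m/2}m^4e^m\cdot e^{-(1+\eta)m}.
\]
This is small for large $m_0$. We assume that it occurs for none of them.

(2) Let $n_1$ be a large integer, and suppose that $\inj_u(x)>n_1$ for all $u\in[0,t]$. On a given $\sigma_0$-ray from $x$, let $y$ be the first point such that
\[
\min_{u\in[0,t]}\sep_u([x,y]_u)=R+2 .
\]
Let $u$ attain the minimum, and put $P=[x,y]_u$ and $l=d_u(x,y)$. By Lemma \ref{simple}, $d_u(P,\gamma P)=R+2$ for some $\gamma$ representing a simple curve. We have $2n_1<d_u(x,\gamma x)\le2l+R+2$. So $l$ is large, and $d_u(x,\gamma x)\le3l$.

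Put $n=\lceil10C_0l\rceil$, and choose a multiple $s\in[0,t]$ of $1/n$ with $|s-u|\le1/n$. On the $\sigma_u$-ball of radius $3l$ about $x$ we have $\inj_u\le n-1$. By Lemma \ref{distortion}(a), $d_s\le C_0(d_u+1)$ on this ball. Hence $\inj_s(x)\le2C_0l$, and $P$ lies in the $\sigma_s$-ball of radius $2C_0l$ about $x$. On the latter ball $\inj_s\le n-1$, so there we also have $d_u\le C_0(d_s+1)$.

Thus $P$ is a quasi-geodesic for $\sigma_s$, with constants depending only on $C_0$, and $d_s(P,\gamma P)\le C_0(R+3)$. By the Morse lemma, $[x,y]_s$ is a $Q$-lasso for some $Q=Q(C_0,R)$. The integer $m=\lceil d_s(x,y)\rceil$ is at least $l/C_0-1$. So $n\le C_1m$ for some $C_1=C_1(C_0)$.

(3) For large $n_1$, we have $m\ge m_0$. Choose a translate $[x',y']_s$ of a member of $\mathcal N_m(X_s)$ whose endpoints are within $\sigma_s$-distance $e^{-\eta m/8}$ of $x$ and $y$. By Lemma \ref{distortion}(b), at every time $u'\in[0,t]$ both $d_{u'}(x,x')$ and $d_{u'}(y,y')$ are at most
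\[
\exp\big(C_0\sqrt{C_1m}-\eta m/16\big)\le1,
\]
again for large $n_1$. Therefore $\mathcal G$ holds for $(x',y')$. By (1), $d_t(x',y')\le Kd_0(x',y')-2K-2$, and hence
\[
d_t(x,y)\le Kd_0(x,y).
\]
For a given Brownian path the metrics $\sigma_u$ are uniformly equivalent, so $d_0(x,y)$ is bounded below independently of the ray.

(4) Suppose instead that $\inj_u(x)\le n_1$ for some $u$. Applying Lemma \ref{distortion}(b) along a shortest loop, we get $\inj_0(x)\le L_0/2$, where $L_0$ does not depend on $g$. So for $L\ge L_0$, steps (2) and (3) apply to every point outside the $L$-tubes of $X_0$. This is hypothesis (i) of Lemma \ref{cut}, with $a=K$.

For (ii), let $x,y$ lie in the closure of the tube about the $\sigma_0$-axis of an element $\gamma$ representing $c$. Choose $z$ on this axis and an integer $j$ such that $d_0(x,z)$ and $d_0(y,\gamma^jz)$ are at most $D+L$. By Lemma \ref{distortion}(b), the distances $d_t(x,z)$, $d_t(y,\gamma^jz)$ and $d_t(z,\gamma z)$ are at most $C$. As $X_t$ is thick, $z$ is within a bounded distance of the $\sigma_t$-axis of $\gamma$. Hence
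\[
d_t(x,y)\le|j|\,\ell_c(X_t)+C\le M_L\,d_0(x,y)+E,
\]
with $E$ independent of $g$.

By (P2), we have $K+E/w\le K_1$ with probability tending to $1$. Along the $\sigma_0$-axis of any closed geodesic $c$, the ratio $d_t(x_0,x_n)/d_0(x_0,x_n)$ tends to $\ell_c(X_t)/\ell_c(X_0)$. Lemma \ref{cut} completes the proof.
\end{proof}

\subsection{The short geodesics}
\begin{proposition}\label{short}
Fix $L$. As $g\to\infty$, the processes $(\ell_c(X_u))_{u\le t}$ with $\ell_c(X_0)\le L$ converge jointly in law to independent diffusions, started at the points of $\Pi\cap(0,L]$, with generator
\[
\mathcal L=\frac\ell\pi\Big(\frac{d^2}{d\ell^2}+\coth\frac\ell2\,\frac d{d\ell}\Big).
\]
\end{proposition}
\begin{proof}
Let $\Lambda(\ell)$ be the right hand side of \eqref{laplace} for the core of the complete hyperbolic annulus with core length $\ell$, the series \eqref{kernel} being summed over the cyclic group. This is a continuous function of $\ell$.

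Consider geodesics of bounded length on an $\varepsilon$-thick surface, with lifts pairwise at distance at least $w$. As $w\to\infty$, the terms of \eqref{kernel} outside the stabiliser of a lift tend to $0$ on every fixed neighbourhood of that lift, together with their derivatives. Their sum remains bounded elsewhere. By the estimates in Lemmas \ref{variance} and \ref{second}, we have uniformly
\begin{equation}\label{local}
\langle\nabla\ell_c,\nabla\ell_{c'}\rangle-\tfrac2\pi\ell_c\delta_{cc'}\to0,\qquad\Delta\ell_c-\Lambda(\ell_c)\to0 .
\end{equation}

To compute $\Lambda$, let $\phi$ be smooth with compact support in $(2\varepsilon,\infty)$. Let $\chi$ be a smooth cutoff equal to $0$ on $(0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$, and put $\Psi=\prod_c\chi(\ell_c)$. The vector field $\Psi\sum_c\phi(\ell_c)\nabla\ell_c$ has compact support in moduli space, so
\[
\EE\sum_c\Big(\Psi\phi'(\ell_c)|\nabla\ell_c|^2+\Psi\phi(\ell_c)\Delta\ell_c+\phi(\ell_c)\langle\nabla\Psi,\nabla\ell_c\rangle\Big)=0 .
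\]
The integrand is bounded by a constant times the square of the number of geodesics of bounded length. So (P1), (P2) and \eqref{local} allow us to pass to the limit. The last term disappears, and $\Psi$ becomes independent of the remaining sum. We get $\int(\frac2\pi\ell\phi'+\Lambda\phi)\rho\,d\ell=0$. Since $\varepsilon$ and $\phi$ are arbitrary,
\[
\Lambda(\ell)=\frac2\pi\,\frac{(\ell\rho)'}{\rho}=\frac{2\ell}\pi\coth\frac\ell2 .
\]

By (P1), \eqref{thick} and Lemma \ref{second}(a), the family of processes $\log\ell_c(X_u)$ is tight. Condition on their number, and let $f$ be a smooth compactly supported function of the lengths. The process
\[
f(\ell(X_u))-\int_0^u\sum_c\mathcal L_cf\,ds
\]
is bounded independently of $g$ and $\varepsilon$. Stop it when the path leaves the $\varepsilon$-thick part. By stationarity, (P2) applies at each fixed time. So \eqref{local} and dominated convergence show that the stopped process differs from a martingale by a term tending to $0$ in $L^1$.

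Letting $\varepsilon\to0$, we conclude that every subsequential limit solves the martingale problem for $\sum_c\mathcal L_c$. The coefficients are smooth and nondegenerate for positive lengths, so the solution is unique.
\end{proof}

\subsection{Proof of Theorem \ref{distance}}
Consider Feller's branching diffusion, with generator $\frac\ell\pi(\frac{d^2}{d\ell^2}+\frac d{d\ell})$. The function $1-e^{-\ell}$ is bounded and harmonic for it, and the corresponding Doob transform has generator $\mathcal L$.

Put $b=1/(e^\tau-1)$ and $a=b+1=e^\tau b$. For Feller's diffusion started at $\ell$, the moment generating function at time $t$ is $\exp(a\ell\theta/(b-\theta))$. So its value at time $t$ is the sum of a Poisson number, of mean $a\ell$, of exponential variables of rate $b$. Its density at $\ell'>0$ is
\[
e^{-a\ell-b\ell'}\sqrt{ab\ell/\ell'}\ I_1\big(2\sqrt{ab\ell\ell'}\big),
\]
where $I_1$ is the modified Bessel function.

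Run independent diffusions with generator $\mathcal L$ from all the points of $\Pi$. Since $\rho(\ell)=(e^\ell-1)(1-e^{-\ell})/2\ell$, the pairs $(\ell,\ell')$ of initial and final values form a Poisson process with intensity
\[
\frac12\big(e^{-b\ell}-e^{-a\ell}\big)\big(e^{-b\ell'}-e^{-a\ell'}\big)\sqrt{\frac{ab}{\ell\ell'}}\ I_1\big(2\sqrt{ab\ell\ell'}\big)\,d\ell\,d\ell' .
\]
Put $\ell=ze^{-r/2}$, $\ell'=ze^{r/2}$ and $\omega=2\sqrt{ab}$. The logarithms $r$ of the ratios $\ell'/\ell$ have intensity
\[
\nu(r)=\frac\omega4\int_0^\infty\big(e^{-b\ell}-e^{-a\ell}\big)\big(e^{-b\ell'}-e^{-a\ell'}\big)I_1(\omega z)\,dz .
\]
Expanding the product gives four exponentials $e^{-pz}$. The values of $p/\omega$ are $e^{\mp\tau/2}\cosh\frac r2$ for the two positive terms, and $\cosh\frac{r\pm\tau}2$ for the two negative terms.

If $0<r<r_t$, then $e^{-\tau/2}\cosh\frac r2<1$. The integrand is then positive and grows exponentially, so $\nu(r)=\infty$. If $r>r_t$, then all four values of $p$ exceed $\omega$. From $\omega\int_0^\infty e^{-pz}I_1(\omega z)\,dz=p/\sqrt{p^2-\omega^2}-1$ we obtain
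\[
4\nu(r)=\frac{\cosh\frac r2}{\sqrt{\cosh^2\frac r2-e^{\tau}}}+\frac{\cosh\frac r2}{\sqrt{\cosh^2\frac r2-e^{-\tau}}}-\coth\frac{r+\tau}2-\coth\frac{r-\tau}2 .
\]
Since $2\cosh r-2\cosh\tau=4\sinh\frac{r+\tau}2\sinh\frac{r-\tau}2$, this says that $\nu=(\log\Phi_t)'$. Also $\Phi_t(r)\to1$ as $r\to\infty$.

Let $d_*$ be the supremum of $\log(\ell'/\ell)$ over the Poisson process. We have shown that $d_*\ge r_t$ almost surely, and that for $r>r_t$
\[
\PP(d_*\le r)=\exp\Big(-\int_r^\infty\nu\Big)=\Phi_t(r).
\]
By Proposition \ref{short}, $M_L$ converges in law to $e^{d_*}$ when $g\to\infty$ and then $L\to\infty$. We have $M_L\le e^{d_\Th(X_0,X_t)}$ and $d_*\ge r_t$. So Proposition \ref{upper2} shows that $e^{d_\Th(X_0,X_t)}-M_L\to0$ in probability, in the same iterated limit. Hence $d_\Th(X_0,X_t)$ converges in law to $d_*$. The mass of the atom is $\Phi_t(r_t)$, which has the stated value. \qed

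\end{document}
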